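\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cla}[Thm]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{The closure of the space of minimal discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Gromov-Hausdorff closure of the class of geodesic metric discs which have boundary length at most $L$ and satisfy a quadratic isoperimetric inequality with constant $C$. For every $C\geq (4\pi)\inv$ it consists precisely of the geodesic disc retracts obeying the same two bounds. This removes the loss of $(2\pi)\inv$ from a theorem of Creutz, and the range of $C$ is optimal. The main step is a local surgery which joins two discs by a thin neck without increasing the isoperimetric constant.
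\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
To identify the Gromov-Hausdorff closure of a class of spaces one has to find the properties that pass to limits, and then to approximate every space having these properties. In this article we carry out the second step for the intrinsic minimal discs of Lytchak and Wenger \cite{LW18a}. The first step is due to Creutz \cite{Cre21}.

A geodesic metric disc satisfies a \textit{$C$-quadratic isoperimetric inequality} if
\begin{equation}\label{e:iso}
\Hm^2(U)\leq C\cdot l(\partial U)^2
\end{equation}
holds for all of its Jordan domains $U$. The definition for more general spaces is recalled in section~\ref{s:local}. A metric space $Z$ is a \textit{disc retract} with $l(\partial Z)\leq L$ if the mapping cylinder $Z_\gamma$ of some closed curve $\gamma$ in $Z$ of length at most $L$ is a topological disc. Let $\cD(L,C)$ and $\cE(L,C)$ be the classes of geodesic metric discs and of geodesic disc retracts, respectively, which have boundary length at most $L$ and satisfy a $C$-quadratic isoperimetric inequality. Extending a compactness lemma of Petrunin and Stadler for CAT(0) disc retracts \cite{PS19}, Creutz proved that $\cE(L,C)$ is compact and that
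\begin{equation}\label{e:creutz}
\overline{\cD(L,C)}\subset\cE(L,C)\subset\overline{\cD(L,C+(2\pi)\inv)}.
\end{equation}
He also observed that the first inclusion is strict for small $C$. We decide for all values of the parameters whether it is an equality.

\begin{Thm}\label{t:main}
Let $L,C\in(0,\infty)$. Then
\[
\overline{\cD(L,C)}=\cE(L,C)
\]
if and only if $C\geq(4\pi)\inv$.
\end{Thm}

By \cite[theorem 1.2]{Cre21} the elements of $\cD(L,C)$ are intrinsic minimal discs, so theorem~\ref{t:main} describes the compactification of the space of minimal discs exactly. For $C<(4\pi)\inv$ the class $\cD(L,C)$ is empty. This is known, compare \cite{Wen08} and the discussion of \cite[corollary 1.6]{LW17}, and it will also follow from our lemmas. The endpoint $C=(4\pi)\inv$ is the CAT(0) case \cite{LW18b}, where Reshetnyak's gluing theorem is available. The main work concerns $C>(4\pi)\inv$. We are not aware of an earlier improvement of \eqref{e:creutz} in this range.

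\subsection{Byproducts}
The loss in \eqref{e:creutz} comes from attaching a flat collar along the whole boundary. We modify a disc retract only near finitely many cut points, using the following result.

\begin{Thm}\label{t:wedge}
Let $X_1\in\cD(L_1,C)$ and $X_2\in\cD(L_2,C)$. The space obtained by identifying a point of $\partial X_1$ with a point of $\partial X_2$ belongs to $\overline{\cD(L_1+L_2,C)}$.
\end{Thm}

A priori \eqref{e:iso} may be sharp at all small scales near the gluing point, so the construction must not lose anything. It rests on a classical observation: if two conformal metrics $\lambda_1|dz|$ and $\lambda_2|dz|$ satisfy \eqref{e:iso}, then by Minkowski's inequality so does $(\lambda_1^2+\lambda_2^2)^{1/2}|dz|$. We add in this way a small neck, whose isoperimetric constant is almost Euclidean, to the given metrics. The conformal factor of the neck vanishes at both ends, which keeps the surgery local. That degenerating conformal factors are compatible with almost Euclidean constants was shown by Creutz and Romney \cite{CR}.

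Our discs are infinitesimally Finsler, and then areas do not simply add. We control the excess by an inequality for normed planes, lemma~\ref{l:norm}. The resulting neck is a graph in a product space. We do not use any isoperimetric inequality for the product itself, about which see \cite[question 1.6]{LW16}.

\subsection{Local versions}\label{s:local}
Let $l_0\in(0,\infty]$. A complete metric space satisfies a \textit{$(C,l_0)$-quadratic isoperimetric inequality} if each closed Lipschitz curve of length $l<l_0$ is the trace of a Sobolev disc of area at most $Cl^2$. The global inequality is the case $l_0=\infty$. For geodesic metric discs the condition is equivalent to \eqref{e:iso} for all Jordan domains with $l(\partial U)<l_0$, see \cite[theorem 1.4]{LW20}, \cite{Cre22} and \cite[section 2]{CS20}. As in \cite{Cre21}, let $\cD(L,A,C,l_0)$ and $\cE(L,A,C,l_0)$ consist of the geodesic discs and disc retracts $Z$ which satisfy this inequality, $l(\partial Z)\leq L$ and $\Hm^2(Z)\leq A$.

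\begin{Thm}\label{t:local}
Let $L,A\in(0,\infty)$, $C\geq(4\pi)\inv$ and $l_0\in(0,\infty]$. Then for every $L'>L$
\[
\overline{\cD(L,A,C,l_0)}\subset\cE(L,A,C,l_0)\subset\overline{\cD(L',A,C,l_0)}.
\]
If $L<2l_0$, then the first inclusion is an equality.
\end{Thm}

The first inclusion is taken from \cite[theorem 4.5]{Cre21}. We do not know whether it is an equality also for $L\geq 2l_0$. Theorem~\ref{t:main} will follow from the case $l_0=\infty$.

\section{Metric discs and balanced parametrizations}
\subsection{Reminder: Sobolev maps and metric discs}\label{s:reminder}
We refer to \cite{LW17} and \cite{LW18a} for the following facts. Let $u\in W^{1,2}(\Omega,X)$ be continuous, where $\Omega\subset\R^2=\mathbb{C}$. At almost every $z$ it has an approximate metric differential $s_z$, which is a seminorm. Put $g(z):=\max_{|e|=1}s_z(e)$. On almost every line of direction $e$ the map $u$ is locally absolutely continuous with speed $s_z(e)$. Hence $s_z$ is determined by the lengths of the images of curves. On almost every ray from, and circle around, a given point, $u$ is locally absolutely continuous with speed at most $g$.

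The Jacobian of a seminorm is $J(s):=\pi/\Leb^2(\{s\leq1\})$. If $u\in W^{1,p}_{\mathrm{loc}}$ for some $p>2$, then $u$ has Lusin's property (N), and by \cite{Kar07} every Borel set $E\subset\Omega$ satisfies
\begin{equation}\label{e:area}
\int_E J(s_z)\,dz=\int_X\operatorname{card}(E\cap u\inv(w))\,d\Hm^2(w).
\end{equation}

By a \textit{$(C,l_0)$-disc} we mean a geodesic metric disc of finite area and finite boundary length which satisfies a $(C,l_0)$-quadratic isoperimetric inequality. Let $X$ be such a disc and $N\subset X$ a closed Jordan domain with rectifiable boundary. The intrinsic metric of $N$ induces the original topology, lengths of curves and measure $\Hm^2$, see \cite[lemma 2.1]{LW20}. So $N$ is a $(C,l_0)$-disc. It is even a $(C,\infty)$-disc if $\Hm^2(N)\leq Cl_0^2$, in particular if $l(\partial N)<l_0$.

By \cite[theorems 2.8 and 2.9]{Cre21}, balls of radius $r<l_0/2$ in $X$ are contractible inside the concentric balls of radius $(8C+1)r$. Therefore
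\begin{equation}\label{e:diam}
\diam N\leq(16C+2)\cdot l(\partial N)\qquad\text{if }l(\partial N)<l_0/2.
\end{equation}
Recall that a continuous surjection is \textit{monotone} if its fibers are connected.

\begin{Thm}[\cite{LW17}, \cite{LW20}, {\cite[theorem 2.7]{Cre21}}]\label{t:param}
Let $N$ be a $(C,\infty)$-disc and $D$ the open unit disc. There is a monotone map $u_0:\bar D\to N$ which restricts to a monotone map $S^1\to\partial N$ and lies in $W^{1,2}\cap W^{1,p}_{\mathrm{loc}}(D,N)$ for some $p>2$. Its metric differentials satisfy $\max_{S^1}s_z\leq\sqrt2\min_{S^1}s_z$ almost everywhere, and $\int_DJ(s_z)\,dz=\Hm^2(N)$.
\end{Thm}

A \textit{crosscut} of $X$ is an arc which meets $\partial X$ exactly in its endpoints. It divides $X$ into two closed discs.

\begin{Lem}\label{l:cap}
Let $X$ be a $(C,l_0)$-disc, $w\in\partial X$ and $\delta>0$. Then some crosscut cuts off a closed disc $N\subset B(w,\delta)$ with $l(\partial N)<\delta$.
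\end{Lem}
\begin{proof}
Let $V\subset B(w,r)$ be an open neighbourhood of $w$ such that $V\setminus\partial X$ is connected. Call the points of $\partial X$ nearest to $a\in V\setminus\partial X$ the feet of $a$. Since $V\setminus \partial X$ accumulates at a boundary arc, its points cannot all have the same unique foot. By connectedness there are $a,a'\in V\setminus\partial X$, possibly equal, with $d(a,a')<d(a,\partial X)$ and with distinct feet $b,b'$. The broken geodesic through $b,a,a',b'$ has length less than $3r$ and meets $\partial X$ only in $b$ and $b'$. So it contains a crosscut. As $r\to0$, one of the two resulting discs shrinks to $w$ and its boundary length tends to zero.
\end{proof}

\subsection{Reminder: Cyclic elements}\label{s:cyclic}
Let $Z\subset\R^2$ be a locally connected continuum with connected complement. Its \textit{cyclic elements} are, for us, the maximal connected subsets which have more than one point and no cut point of their own. The following is classical, see \cite{Why42} and \cite[\S52 and \S61]{Kur68}. The cyclic elements form a countable family of closed discs $Z_i$. They cover the interior of $Z$, their boundary circles lie in the frontier of $Z$, and two of them share at most one point. Each Jordan curve in $Z$ lies in some $Z_i$. Each connected subset of $Z$ meets $Z_i$ in a connected set. Each component of $Z\setminus Z_i$ has exactly one limit point in $Z_i$, and collapsing it to that point defines a retraction $Z\to Z_i$.

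\begin{Lem}\label{l:wind}
Let $X$ be a $(C,l_0)$-disc and $\eta$ a closed curve in $X$ with $l(\eta)<l_0$. The set of interior points around which $\eta$ has nonzero winding number has measure at most $C\cdot l(\eta)^2$.
\end{Lem}
\begin{proof}
Identify $X$ topologically with $\bar D$. The union $Z\subset X$ of the image of $\eta$ and its bounded complementary components is a continuum as above. The set in question lies in the interior of $Z$. The circles $\partial Z_i$ lie in the image of $\eta$ and pairwise share at most one point, so $\sum l(\partial Z_i)\leq l(\eta)$. Hence $\sum\Hm^2(Z_i)\leq C\sum l(\partial Z_i)^2\leq C\cdot l(\eta)^2$.
\end{proof}

\subsection{Balanced norms}
Call a seminorm $s$ on $\mathbb{C}$ \textit{balanced} if
\[
\int_0^{2\pi}s(e^{it})e^{2it}\,dt=0.
\]
This property is preserved under precomposition with similarities. It expresses that the dual unit ball is in Petty's position of minimal perimeter \cite{Pet61}.

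Every seminorm on the plane has the form $s(v)=\int_{S^1}|v\cdot e|\,d\nu(e)$ for a finite measure $\nu$. Since $\int_0^{2\pi}|\cos t|e^{2it}dt\neq0$, it is balanced iff
\begin{equation}\label{e:isotropic}
\int_{S^1}(v\cdot e)^2\,d\nu(e)=\tfrac12\nu(S^1)|v|^2\qquad\text{for all }v.
\end{equation}
If $s$ is a norm, then $\int_0^{2\pi}s(Me^{it})\,dt=4\int|M^Te|\,d\nu(e)$ attains its minimum over $M\in SL_2(\R)$. For a minimizer $M$ the first variation shows that $s\circ M$ satisfies \eqref{e:isotropic}, and so is balanced.

Write $\av{\cdot}$ for the mean value of a function. Let $s\neq0$ be balanced, put $h(t):=s(e^{it})$ and normalize $\av h=1$. Then $\nu(S^1)=\pi/2$. By \eqref{e:isotropic}, the bound $(v\cdot e)^2\leq|v\cdot e|$ for unit vectors and the Cauchy-Schwarz inequality,
\begin{equation}\label{e:hbounds}
\pi/4\leq h\leq\pi/\sqrt8.
\end{equation}
In particular every balanced seminorm satisfies $\max_{S^1}s\leq\sqrt2\min_{S^1}s$.

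We call a seminorm $s$ \textit{$C$-isoperimetric} if $J(s)\Leb^2(P)\leq C\cdot l_s(\partial P)^2$ for all convex bodies $P$, where $l_s$ denotes length with respect to $s$.

\begin{Lem}\label{l:norm}
If a nonzero balanced seminorm is $C$-isoperimetric, then $C\geq(4\pi)\inv$. For every $C>(4\pi)\inv$ there is $\kappa\in(1,4\pi C)$ such that all balanced $C$-isoperimetric seminorms $s$ and all $\tau\geq0$ satisfy
\begin{equation}\label{e:jac}
J\Big(\sqrt{s^2+\tau|\cdot|^2}\Big)\leq J(s)+\kappa\tau.
\end{equation}
\end{Lem}
\begin{proof}
For $s=0$ any $\kappa\geq 1$ works, so let $s\neq0$ and normalize $\av h=1$. Put $m_j:=\av{h^{-j}}$ and $V:=\av{(h-1)^2}$. In polar coordinates $J(s)=1/m_2$. The function $\phi:=h^{-2}/m_2$ has mean one, so by the Cauchy-Schwarz inequality
\[
J\Big(\sqrt{s^2+\tau|\cdot|^2}\Big)=\av{(h^2+\tau)\inv}\inv\leq\av{(h^2+\tau)\phi^2}=J(s)+\frac{m_4}{m_2^2}\,\tau.
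\]
We have to estimate $m_4/m_2^2$. By \eqref{e:hbounds} we have $0.9\leq h\inv\leq1.28$. Averaging the identities
\begin{align*}
h^{-2}&=1-2(h-1)+(h-1)^2(2h\inv+h^{-2}),\\
h^{-4}&=1-4(h-1)+(h-1)^2(4h\inv+3h^{-2}+2h^{-3}+h^{-4})
\end{align*}
therefore gives $m_2\geq1+\frac52V$ and $m_4\leq1+17V$.

Let $K$ be the convex body with support function $h$. As $s$ is even and balanced, the Fourier series of $h-1$ contains only frequencies of modulus at least $4$. Thus
\[
\Leb^2(K)=\pi\av{h^2-h'^2}\leq\pi(1+V-16V)=\pi(1-15V).
\]
The rotated body $iK$, Busemann's isoperimetrix, has boundary length
\[
l_s(\partial(iK))=\int_{\partial K}s(n)\,d\Hm^1=2\Leb^2(K),
\]
where $n$ is the outer unit normal. Testing the hypothesis on $iK$ yields $1/m_2\leq4\pi C(1-15V)$. Since $(1+17V)(1-15V)\leq1+2V$, we arrive at
\[
1\leq\frac{m_4}{m_2^2}\leq\min\Big\{1+17V,\ 4\pi C\cdot\frac{2+4V}{2+5V}\Big\}.
\]
This forces $4\pi C\geq1$. If $4\pi C>1$, the supremum $\kappa$ of the right hand side over all $V\geq0$ lies in $(1,4\pi C)$.
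\end{proof}

\subsection{Balanced parametrizations}
We now adjust the conformal structure in theorem~\ref{t:param}. The measurable Riemann mapping theorem is used in a similar way in \cite{Raj17}.

\begin{Lem}\label{l:bal}
Let $N$ be a $(C,\infty)$-disc, $c\subset\partial N$ a compact arc and $Q=[0,\pi]\times[0,T]$. Then there is a monotone map $u:Q\to N$ of class $W^{1,2}\cap W^{1,p}_{\mathrm{loc}}$ on the interior $Q^\circ$, for some $p>2$, with the following properties.
\begin{enumerate}
\item\label{b1} $u$ restricts to a monotone map $\partial Q\to\partial N$, under which the preimage of $c$ is the bottom side.
\item\label{b2} Almost every $w\in N$ has exactly one preimage $z$. For almost every $w$, the image of any Jordan curve enclosing $z$ winds once around $w$. Moreover $\int_EJ(s_z)\,dz=\Hm^2(u(E))$ for all Borel sets $E\subset Q^\circ$.
\item\label{b3} Almost every $s_z$ is balanced and $C$-isoperimetric, and $J(s_z)\leq g(z)^2\leq2J(s_z)$.
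\item\label{b4} If $r\leq r'$ and $B(z,r')\subset Q$, then $\int_{B(z,r)}g^2\leq2(r/r')^{1/(4\pi C)}\int_{B(z,r')}g^2$.
\end{enumerate}
\end{Lem}
\begin{proof}
Take $u_0$ from theorem~\ref{t:param}. Choose measurably $M(z)\in SL_2(\R)$ which balances the metric differential of $u_0$ at $z$, with $M(z)$ the identity where the differential vanishes. By theorem~\ref{t:param} and \eqref{e:hbounds} the linear distortion of $M(z)$ is at most $2$. So there is a quasiconformal homeomorphism $\varphi:D\to Q^\circ$ such that $d\varphi(z)\circ M(z)$ is a similarity almost everywhere \cite{AIM09}. It extends to the closures. After composing with a conformal automorphism of $Q^\circ$, it sends the arc $S^1\cap u_0\inv(c)$ to the bottom side.

Put $u:=u_0\circ\varphi\inv$. Then \eqref{b1} holds, $u\in W^{1,2}$, the area is unchanged and the $s_z$ are balanced. The bounds on $g$ follow from \eqref{e:hbounds}. The Jacobian of $\varphi\inv$ is locally integrable to a power greater than one \cite{AIM09}. Hence H\"older's inequality gives $u\in W^{1,p}_{\mathrm{loc}}$ for a smaller $p>2$.

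Since $u$ is surjective and has area $\Hm^2(N)$, formula \eqref{e:area} shows that almost every $w$ lies outside $\partial N$ and has exactly one preimage $z$. A Jordan curve enclosing $z$ is homotopic to $\partial Q$ in $Q\setminus\{z\}$, so its image is homotopic to $\partial N$ in $N\setminus\{w\}$. This proves \eqref{b2}. With lemma~\ref{l:wind} it follows that
\begin{equation}\label{e:pull}
\int_\Omega J(s_z)\,dz\leq C\cdot l(u|_{\partial\Omega})^2
\end{equation}
for all Jordan domains $\Omega\subset Q^\circ$.

Fix a convex polygon $P$, apply \eqref{e:pull} to $z+rP$ and divide by $r^2$. By continuity of translations in $L^1$, the functions
\[
z\mapsto r^{-2}\int_{z+rP}J(s_\zeta)\,d\zeta\qquad\text{and}\qquad z\mapsto r\inv l(u|_{z+r\partial P})
\]
converge in $L^1_{\mathrm{loc}}$ to $J(s_z)\Leb^2(P)$ and $l_{s_z}(\partial P)$ as $r\to0$. Passing to almost everywhere convergent subsequences, and using a countable dense set of polygons, we obtain \eqref{b3}.

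Finally put $a(r):=\int_{B(z,r)}J(s_\zeta)\,d\zeta$. By \eqref{e:pull}, for almost every $r$
\[
a(r)\leq2\pi Cr\int_{\partial B(z,r)}g^2\leq4\pi Cr\cdot a'(r).
\]
Integration gives \eqref{b4}.
\end{proof}

\section{Necks}
\subsection{A degenerate weight}
For $\beta\geq1$ and $T\geq20$ put
\[
R:=[0,\pi]\times[0,2T],\qquad\rho(x+iy)=\rho(y):=\Big(\frac{\min\{y,2T-y\}}{T}\Big)^\beta.
\]

\begin{Lem}\label{l:weight}
For every $\theta>1$ one can choose $\beta$ and $T$ such that $\rho(y)\geq\frac12$ for $|y-T|\leq9$ and such that every open $\Omega\subset R^\circ$ satisfies
\[
\int_\Omega\rho^2\leq\frac{\theta}{4\pi}\Big(\int_{\partial\Omega}\rho\,d\Hm^1\Big)^2.
\]
\end{Lem}
\begin{proof}
Assume that the boundary integral $l$ is finite. Intersecting $\Omega$ with $\{r<y<2T-r\}$ increases $l$ by at most $2\pi\rho(r)$, which tends to zero with $r$. The truncated set has finite perimeter and can be approximated by smooth sets, with convergence of weighted area and perimeter \cite{Mag12}. We may also fill holes and treat components separately. So it suffices to consider a smooth Jordan domain $\Omega$ in a vertical strip of width $4$ whose projection to the $y$-axis is $(a,b)$, with $0<a<b<2T$. Note that $l\geq2\int_a^b\rho$.

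\textbf{I. $T\notin(a,b)$:} By symmetry and homogeneity we may assume $\rho=y^\beta$ and $b=1$. The map
\[
\Phi(x+iy):=(\beta+1)\inv y^{\beta+1}e^{-i(\beta+1)x}
\]
has Jacobian $y^{2\beta+1}$, and $\|d\Phi\|\leq y^\beta$ on $\Omega$. The Euclidean isoperimetric inequality for the signed area of the closed curve $\Phi|_{\partial\Omega}$ gives $\int_\Omega y^{2\beta+1}\leq l^2/(4\pi)$. Let $\eta(x)$ be the supremum of the vertical slice of $\Omega$ over $x$, or zero if the slice is empty. Then $\int\eta^\beta dx\leq l$. The mean of $1-y$ on $(a,1)$ with respect to $y^\beta dy$ is at most its mean on $(0,1)$, which is $(\beta+2)\inv$. Hence
\[
\int_\Omega y^{2\beta}(1-y)\leq\int\eta(x)^\beta dx\cdot\int_a^1y^\beta(1-y)\,dy\leq\frac{l^2}{2(\beta+2)}.
\]
Adding the two estimates settles this case for large $\beta$, independently of $T$.

\textbf{II. $T\in(a,b)$:} Put $\mu:=(1-T^{-1/2})^\beta$, so that $\mu\leq\rho\leq1$ for $|y-T|\leq\sqrt T$. If $b-a\leq\sqrt T$, comparison with the Euclidean metric gives $\int_\Omega\rho^2\leq l^2/(4\pi\mu^2)$. Otherwise $I:=\int_a^b\rho\geq\mu\sqrt T$ and
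\[
\int_\Omega\rho^2\leq4I\leq l^2/I\leq l^2/(\mu\sqrt T).
\]
For fixed $\beta$ we have $\mu\to1$ as $T\to\infty$. So all requirements hold for large $T$.
\end{proof}

\subsection{Contracting a parametrization}
The next lemma turns the map of lemma~\ref{l:bal} into one which is constant on the top side. We change it only conformally on the lower part of $Q$, and it becomes Lipschitz with a small constant on the rest.

\begin{Lem}\label{l:half}
Let $u:Q\to N$ be as in lemma~\ref{l:bal}, with $T\geq20$, and let $m>0$ satisfy $\Hm^2(N)\leq m^2$. Then there exist $t\in(T-7,T-6)$, a continuous function $\psi:[0,\pi]\to(T-9,T-4)$, a $2m$-Lipschitz curve $\sigma:[0,\pi]\to N$ and a homeomorphism
\[
G:Q_t:=[0,\pi]\times[0,t]\longrightarrow\{x+iy\in Q\ |\ y\leq\psi(x)\}
\]
with the following properties. The map $G$ is holomorphic on $Q_t^\circ$ with $G'\in L^2$, it is rectifiable on $\partial Q_t$, and it sends sides to corresponding sides. The formula
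\begin{equation}\label{e:v}
v(x+iy):=\begin{cases}u(G\inv(x+iy))&\text{if }y\leq\psi(x),\\ \sigma(\min\{x,T-y\})&\text{if }y\geq\psi(x)\end{cases}
\end{equation}
defines a continuous map $v:Q\to N$. On the top side $v$ equals $\sigma(0)\in\partial N\setminus c$.
\end{Lem}
\begin{proof}
Since $\int_Qg^2\leq2m^2$, we may choose $t$ such that $x\mapsto u(x+it)$ is absolutely continuous with a speed $h$ satisfying $\av{h^2}\leq m^2$. Put $k:=(h+m)/(\av h+m)$. Then
\[
\av k=1,\qquad k\geq\tfrac12,\qquad\av{(k-1)^2}\leq1,\qquad h\leq2mk.
\]
Expand $k(x)=1+\sum_{n\geq1}a_n\cos nx$, so that $\sum a_n^2\leq2$, and define
\[
G(z):=z+\sum_{n\geq1}a_n\frac{\sin nz}{n\cosh nt}\qquad\text{for }|\operatorname{Im}z|\leq t.
\]
The series converges uniformly, and $|G(z)-z|\leq\sum|a_n|/n\leq\pi/\sqrt3<2$. By Parseval's identity the restrictions of $G$ to the horizontal segments of $Q_t$, including the top side, are bounded in $W^{1,2}$. The function
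\[
\re G'(x+iy)=1+\sum_{n\geq1}a_n\cos nx\,\frac{\cosh ny}{\cosh nt}
\]
is the Poisson integral in the strip $|y|<t$ whose boundary values on both lines are the even periodic extension of $k$. Thus $\re G'\geq\frac12$. As in the Noshiro-Warschawski criterion, integration along segments gives
\[
\re\frac{G(z)-G(z')}{z-z'}\geq\frac12
\]
on the closed strip. So $G$ is injective.

The map $G$ preserves the real axis and the vertical lines $x=0$ and $x=\pi$, and by the last inequality it is increasing along them. On the top side
\[
\re G(x+it)=\chi(x):=\int_0^xk,
\]
and $\chi$ is a homeomorphism of $[0,\pi]$. So the image of the top side is the graph of a continuous function $\psi$ with $|\psi-t|<2$, and $G(Q_t)$ is the region below this graph.

Put $\sigma(x):=u(\chi\inv(x)+it)$. This curve is $2m$-Lipschitz because $h\leq2mk$. Since $T-\psi>\pi$, both expressions in \eqref{e:v} equal $\sigma(x)$ on the graph of $\psi$. Finally $\sigma(0)=u(it)\in\partial N\setminus c$.
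\end{proof}

\subsection{Joining two discs}
The following is a more precise form of theorem~\ref{t:wedge}. An \textit{$\epsilon$-isometry} is a map with $\epsilon$-dense image which changes distances by at most $\epsilon$.

\begin{Thm}\label{t:neck}
Let $C\geq(4\pi)\inv$ and let $X_1,X_2$ be $(C,l_0)$-discs. Let $X$ be obtained from them by identifying $w_1\in\partial X_1$ with $w_2\in\partial X_2$. For every $\epsilon>0$ there are a $(C,l_0)$-disc $S$ and an $\epsilon$-isometry $f:S\to X$ such that
\[
l(\partial S)\leq l(\partial X_1)+l(\partial X_2)+\epsilon,\qquad\Hm^2(S)\leq\Hm^2(X)+\epsilon,
\]
and such that $\partial X_1\cup\partial X_2$ lies in the $\epsilon$-neighbourhood of $f(\partial S)$.
\end{Thm}

\begin{proof}[Proof for $C=(4\pi)\inv$]
Every point of $X_j$ has a neighbourhood which is a closed Jordan domain with rectifiable boundary and area at most $Cl_0^2$. Such a domain is a $(C,\infty)$-disc, and hence CAT(0) by \cite{LW18b}. So $X_j$ is CAT(0) by the Cartan-Hadamard theorem.

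Join two distinct boundary points close to $w_j$ by a geodesic. Either it lies in $\partial X_j$, or it contains a crosscut. In the latter case the crosscut divides $X_j$ into two convex discs, and we discard the small one. In both cases we obtain a CAT(0) disc whose boundary contains a geodesic segment close to $w_j$. Neither area nor boundary length has increased. Glue the two discs along short subsegments of equal length. By Reshetnyak's gluing theorem \cite{BH99} the result $S$ is a CAT(0) disc, and so it satisfies \eqref{e:iso}. The inclusions of the two pieces give the map $f$, with either choice on the common segment.
\end{proof}

\begin{proof}[Proof for $C>(4\pi)\inv$]
Let $\kappa$ be given by lemma~\ref{l:norm}. Fix $\beta$ and $T$ as in lemma~\ref{l:weight} for $\theta:=4\pi C/\kappa>1$. These numbers depend only on $C$. Let $\delta\in(0,l_0)$ be small and put $m:=\delta\sqrt{\kappa-1}/4$.

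By lemma~\ref{l:cap} and \eqref{e:iso} there is a crosscut $c_j$ dividing $X_j$ into closed discs $N_j$ and $X_j'$ with
\[
N_j\subset B(w_j,\delta),\qquad l(\partial N_j)<\delta,\qquad\Hm^2(N_j)\leq m^2.
\]
Apply lemmas~\ref{l:bal} and~\ref{l:half} to $N_j$ and $c_j$, and mark the resulting objects by the index $j$. The point $\sigma_j(0)$ lies on $\partial X_j$ and is $\delta$-close to $w_j$. Moving the gluing points there changes distances in $X$ by at most $2\delta$, so we may assume $w_j=\sigma_j(0)$. Then
\[
v(x+iy):=\begin{cases}v_1(x+iy)&\text{if }y\leq T,\\ v_2(x+i(2T-y))&\text{if }y\geq T\end{cases}
\]
is a continuous map $R\to X$. It sends the bottom and top sides monotonically onto $c_1$ and $c_2$.

Let $S$ be the topological space obtained by attaching $R$ to $X_1'\sqcup X_2'$ along these two sides by means of $v$. Let $\Sigma\subset S$ be the image of $R$. To see that $\Sigma$ is a disc, choose a nondecreasing surjection $\mu:[0,\pi]\to[0,\pi]$ with the same fibers as $v$ has on the bottom side. The map $(x,y)\mapsto((1-y/T)\mu(x)+xy/T,\,y)$ of $Q$ onto itself identifies exactly the points in these fibers, and the upper half is treated symmetrically. So $S$ consists of three discs glued along boundary arcs, and is a disc.

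Let $f:S\to X$ be the inclusion on $X_j'$ and $v$ on $R$. Let $H$ be the length space obtained from $R$ with the length element $\delta\rho\,|dz|$. In $H$ the bottom and top sides are collapsed to points $o_1$ and $o_2$. Define $q:S\to H$ as the projection on $R$ and as the constant $o_j$ on $X_j'$. Then $(f,q)$ is a topological embedding of $S$ into $X\times H$, which we equip with the metric $(d_X^2+d_H^2)^{1/2}$. Let $d$ be the induced length metric on $S$. By Minkowski's inequality every curve $\Gamma$ in $S$ satisfies
\begin{equation}\label{e:mink}
l(f\circ\Gamma)^2+l(q\circ\Gamma)^2\leq l(\Gamma)^2.
\end{equation}

The rectangle $R$ is the union of three closed regions: the \textit{end} $E_1:=G_1(Q_{t_1})$, the reflected copy $E_2$ of $G_2(Q_{t_2})$, and the \textit{bridge} $B$ between them. On $B$ the map $v$ is $2m$-Lipschitz and $\rho\geq\frac12$, so that $4m^2\leq(\kappa-1)\delta^2\rho^2$. Hence curves $\Gamma$ in $B$ satisfy
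\begin{equation}\label{e:bridge}
l(\Gamma)\leq\sqrt\kappa\int_\Gamma\delta\rho\,|dz|.
\end{equation}

\begin{Cla}\label{c:top}
The metric $d$ is finite and induces the topology of $S$.
\end{Cla}

\begin{Cla}\label{c:area}
Every open set $W\subset S$ satisfies
\[
\Hm^2(W)\leq\Hm^2(f(W))+\kappa\delta^2\int_{W\cap R^\circ}\rho^2.
\]
\end{Cla}

We postpone the proofs. By claim~\ref{c:top}, $(S,d)$ is a geodesic metric disc. Let $U\subset S$ be a Jordan domain whose boundary $\Gamma$ has length less than $l_0$. Let $f_j$ be the composition of $f$ with the canonical retraction $X\to X_j$. Then $l(f_1\circ\Gamma)+l(f_2\circ\Gamma)=l(f\circ\Gamma)$.

The sets $\partial X_j$, $c_j$ and the image of $\sigma_j$ have zero area. So by lemma~\ref{l:bal}.\ref{b2} almost every $w\in f(U)\cap X_j$ has exactly one preimage $\xi$ under $f_j$. This point lies in $U$, and it is interior to $X_j'$ or to $E_j$. In either case $f_j$ sends a small loop around $\xi$ to a loop winding once around $w$. In $X_j'$ this is obvious, and in $E_j$ it is again lemma~\ref{l:bal}.\ref{b2}. As $\Gamma$ is homotopic to such a loop in $S\setminus\{\xi\}$, the curve $f_j\circ\Gamma$ winds around $w$. Lemma~\ref{l:wind} gives
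\[
\Hm^2(f(U))\leq C\cdot l(f_1\circ\Gamma)^2+C\cdot l(f_2\circ\Gamma)^2\leq C\cdot l(f\circ\Gamma)^2.
\]
The boundary of $U\cap R^\circ$ in the plane lies in $\Gamma$, except for points where $\rho$ vanishes. So lemma~\ref{l:weight} gives
\[
\kappa\delta^2\int_{U\cap R^\circ}\rho^2\leq\frac{\kappa\theta}{4\pi}\cdot l(q\circ\Gamma)^2=C\cdot l(q\circ\Gamma)^2.
\]
Adding these estimates and using claim~\ref{c:area} and \eqref{e:mink}, we obtain
\[
\Hm^2(U)\leq C\cdot l(\Gamma)^2.
\]

It remains to check that the surgery is small. Claim~\ref{c:area} shows $\Hm^2(S)\leq\Hm^2(X)+2\pi T\kappa\delta^2$. Along $\partial\Sigma$ the map $f$ runs at most once through each of $\partial N_1$, $\partial N_2$, $\sigma_1$ and $\sigma_2$, while $q$ has length at most $4T\delta$. Thus
\[
l(\partial\Sigma)\leq2\delta+4\pi m+4T\delta=O(\delta),
\]
with constants depending only on $C$. It follows that $l(\partial S)\leq l(\partial X_1)+l(\partial X_2)+O(\delta)$. So $S$ is a $(C,l_0)$-disc, and \eqref{e:diam} yields $\diam\Sigma=O(\delta)$.

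The map $f$ is $1$-Lipschitz. For $\xi,\xi'\in S$ take a geodesic in $X$ from $f(\xi)$ to $f(\xi')$. Replace its part between the first and the last point in $N_1\cup N_2$, if there is one, by a shortest path in $S$ between the corresponding points of $\Sigma$. This shows
\[
d(\xi,\xi')\leq d_X(f(\xi),f(\xi'))+\diam\Sigma.
\]
Finally $f(S)\supset X_j'$ and $f(\partial S)\supset\partial X_j\setminus N_j$. So all assertions hold for small $\delta$.
\end{proof}

\begin{proof}[Proof of claim~\ref{c:top}]
Since $d$ dominates the product metric, it suffices to show that the natural map from each of $X_j'$, $B$ and $E_j$ to $(S,d)$ is continuous. The discs $X_j'$ and $B$ have rectifiable boundaries, so their intrinsic metrics induce their topologies. With \eqref{e:bridge} this settles these cases.

The two ends are symmetric, so we consider $E_1$ and drop the index. Let $P:Q_t\to(S,d)$ be the map given by $G$. The length of $P\circ\eta$ is that of $(u,q\circ G)\circ\eta$ for every curve $\eta$ in $Q_t$. The curve $(u,q\circ G)|_{\partial Q_t}$ is rectifiable, so $P|_{\partial Q_t}$ is continuous.

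Put $\tilde g:=g+\delta|G'|\in L^2(Q_t)$. For $z\in Q_t^\circ$ and $r\leq2\dist(z,\partial Q_t)$, let $\ell(\alpha)$ be the length of the image under $P$ of $Q_t\cap[z,z+re^{i\alpha}]$. By lemma~\ref{l:bal}.\ref{b4} and the subharmonicity of $|G'|^2$, the $L^2$-norms of $\tilde g$ on the balls $B(z,2^{-n}r)$, $n\geq1$, decay geometrically. Applying the Cauchy-Schwarz inequality on dyadic annuli we obtain
\[
\int_0^{2\pi}\ell(\alpha)\,d\alpha\leq\int_{B(z,r)\cap Q_t}\frac{\tilde g(\zeta)}{|\zeta-z|}\,d\zeta\leq M\|\tilde g\|_{L^2(B(z,r)\cap Q_t)}\leq\omega(r).
\]
Here $M$ depends only on $C$, and $\omega(r)\to0$ as $r\to0$, independently of $z$.

If $z$ is interior and $|z-z'|=r/2$ is small, average the lengths of the images of the paths $[z,\zeta]\cup[\zeta,z']$ over $\zeta\in B(z,r/2)$. This gives $d(P(z),P(z'))\leq2\omega(r)$, so $P$ is continuous at $z$. If $r=2\dist(z,\partial Q_t)$, at least a third of the segments reach $\partial Q_t$. So there is $z'\in\partial Q_t$ with $|z-z'|\leq r$ and $d(P(z),P(z'))\leq\omega(r)$. Together with the continuity of $P|_{\partial Q_t}$ this proves continuity at boundary points.
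\end{proof}

\begin{proof}[Proof of claim~\ref{c:area}]
The boundaries of $B$ and $E_j$ are rectifiable in $S$ and can be ignored. The inclusion of $X_j'$, with its intrinsic metric, into $S$ is $1$-Lipschitz. Hence $\Hm^2(W\cap X_j')\leq\Hm^2(f(W\cap X_j'))$. By \eqref{e:bridge} we have $\Hm^2(W\cap B^\circ)\leq\kappa\delta^2\int_{W\cap B^\circ}\rho^2$.

For the end $E_1$ let $P$ be as in the previous proof. It is continuous and assigns to all curves the same lengths as $(u,q\circ G)$. So it is of class $W^{1,p}_{\mathrm{loc}}$, and its metric differential is
\[
\sqrt{s_z^2+\tau(z)|\cdot|^2},\qquad\text{where }\tau:=\delta^2(\rho\circ G)^2|G'|^2.
\]
Put $\Omega:=Q_t^\circ\cap P\inv(W)$. By \eqref{e:area}, \eqref{e:jac} and lemma~\ref{l:bal},
\[
\Hm^2(W\cap E_1^\circ)\leq\int_\Omega\big(J(s_z)+\kappa\tau(z)\big)\,dz=\Hm^2(f(W\cap E_1^\circ))+\kappa\delta^2\int_{W\cap E_1^\circ}\rho^2.
\]
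The same holds for $E_2$. The images of $X_1'$, $X_2'$, $E_1$ and $E_2$ under $f$ overlap only in sets of zero area, so the claim follows by summation.
\end{proof}

\section{Limits of discs}
\subsection{Finite trees of discs}
Fix $C\geq(4\pi)\inv$ and $l_0\in(0,\infty]$. A \textit{finite tree of discs} $Y$ is a geodesic space built from finitely many pieces, each a $(C,l_0)$-disc or a compact interval, possibly a point. Let $\partial Y$ be the union of the boundary circles and the intervals. We require that each new piece is attached by identifying one of its boundary points with a point in the boundary of the space built so far. Let $b(Y)$ be the total length of the boundary circles plus twice the total length of the intervals.

\begin{Lem}\label{l:tree}
For every finite tree of discs $Y$ and every $\epsilon>0$ there are a $(C,l_0)$-disc $S$ and an $\epsilon$-isometry $f:S\to Y$ such that $l(\partial S)\leq b(Y)+\epsilon$, $\Hm^2(S)\leq\Hm^2(Y)+\epsilon$, and $\partial Y$ lies in the $\epsilon$-neighbourhood of $f(\partial S)$.
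\end{Lem}
\begin{proof}
We use induction on the number of pieces. A disc needs no approximation, and an interval is approximated by a thin Euclidean rectangle. In general, approximate separately the last piece and the union of the others. By the last condition, each of the two approximating discs has a boundary point which is mapped close to the gluing point. Identify these two points and apply theorem~\ref{t:neck}.
\end{proof}

\subsection{Disc retracts}
Let $Z\in\cE(L,A,C,l_0)$, and let $\gamma$ be a curve with $l(\gamma)\leq L$ such that $Z_\gamma$ is a disc. Embed $Z_\gamma$ in the plane. Then $Z$ is a locally connected continuum with connected complement, and its frontier is $\gamma(S^1)$. So section~\ref{s:cyclic} applies. The cyclic elements $Z_i$ are convex, and the retractions $r_i:Z\to Z_i$ are $1$-Lipschitz. Hence the $Z_i$ are $(C,l_0)$-discs. Moreover $\sum l(\partial Z_i)\leq L$.

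\begin{Lem}\label{l:finite}
For every $\epsilon>0$ there is a finite tree of discs $Y$, whose discs are distinct cyclic elements of $Z$, such that $Y$ admits an $\epsilon$-isometry to $Z$ and $b(Y)\leq L+2\epsilon$.
\end{Lem}
\begin{proof}
Choose a finite $\epsilon$-net in $Z$. Join its points successively, by shortest paths, to the set already constructed. This gives a finite topological tree $\Theta\subset Z$ of finite length which contains the net. Choose a finite set $I$ of indices such that $Z_i$ meets $\Theta$ for $i\in I$ and
\[
\sum_{i\notin I}\Hm^1(\Theta\cap Z_i)<\epsilon.
\]
Put $Y:=\Theta\cup\bigcup_{i\in I}Z_i$. Each $\Theta\cap Z_i$ is a subtree. So $Y$ is a finite union of discs and arcs which meet only at boundary points and endpoints. Every Jordan curve in $Y$ lies in one of these discs. Thus $Y$, with its intrinsic metric, is a finite tree of discs.

If two arcs in $Z$ have the same endpoints, then any point lying on just one of them belongs to a Jordan curve. So the two arcs agree outside $\bigcup_iZ_i$. Let $\alpha$ be a shortest path in $Y$ from $a$ to $a'$, and let $\alpha'$ be a shortest path in $Z$ between the same points. If $i\in I$ and $\alpha\cap Z_i$ has more than one point, then both $\alpha\cap Z_i$ and $\alpha'\cap Z_i$ are shortest paths from $r_i(a)$ to $r_i(a')$. If $i\notin I$, then $\alpha\cap Z_i$ lies in $\Theta$ up to finitely many points. Hence $l(\alpha)\leq l(\alpha')+\epsilon$, and the inclusion $Y\to Z$ is an $\epsilon$-isometry.

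Let $w\in\Theta\setminus\bigcup_iZ_i$ not be an endpoint of $\Theta$. Then $w$ is interior to an arc in $\Theta$, and by the above it lies on every arc in $Z$ with the same endpoints. So $w$ is a cut point of $Z$. We claim that $\gamma$ passes through $w$ at least twice. Otherwise $\gamma(S^1)\setminus\{w\}$ is connected, and some component of $Z\setminus\{w\}$ misses $\gamma(S^1)$. This component is then a nonempty bounded open subset of the plane with frontier $\{w\}$, which is impossible. Consequently
\[
L\geq\int_Z\operatorname{card}\gamma\inv(w)\,d\Hm^1(w)\geq\sum_il(\partial Z_i)+2\Hm^1\Big(\Theta\setminus\bigcup_iZ_i\Big)\geq b(Y)-2\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:local}]
By \cite[theorem 4.5]{Cre21} the class $\cE(L,A,C,l_0)$ is compact and contains $\cD(L,A,C,l_0)$. This is the first inclusion.

We next observe that a finite tree of discs $Y$ with $b(Y)<L'$ and $\Hm^2(Y)\leq A$ lies in $\overline{\cD(L',A,C,l_0)}$. If $\Hm^2(Y)<A$, this is lemma~\ref{l:tree}. Otherwise use lemma~\ref{l:cap} to remove from one of the discs a small piece containing no gluing point. This strictly decreases the area, while distances and $b(Y)$ increase by arbitrarily little. So the observation holds in this case too. Together with lemma~\ref{l:finite} it proves the second inclusion.

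Now let $L<2l_0$ and $Z\in\cE(L,A,C,l_0)$. At most one cyclic element has boundary length at least $l_0$. If there is one, call it $Z_1$ and put $L_1:=l(\partial Z_1)$. Otherwise put $L_1:=0$. If $L_1=L$, then $\gamma(S^1)=\partial Z_1$, and so $Z=Z_1\in\cD(L,A,C,l_0)$.

Assume therefore $L_1<L$. Fix $\lambda\in(0,1)$ and take $Y$ from lemma~\ref{l:finite}. All discs of $Y$ other than $Z_1$ are $(C,\infty)$-discs, and this property is scale invariant. So rescaling all pieces other than $Z_1$ by $\lambda$ gives a finite tree of discs $Y'$ with
\[
b(Y')\leq(1-\lambda)L_1+\lambda(L+2\epsilon).
\]
For small $\epsilon$ this is less than $L$, and then $Y'\in\overline{\cD(L,A,C,l_0)}$ by the observation above. The distances in $Y'$ and $Y$ differ by at most $(1-\lambda)(\diam Z+\epsilon)$. Letting $\epsilon\to0$ and then $\lambda\to1$ shows $Z\in\overline{\cD(L,A,C,l_0)}$.
\end{proof}

\begin{proof}[Proof of theorems~\ref{t:main} and~\ref{t:wedge}]
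Every $Z\in\cE(L,C)$ is the union of a rectifiable curve and its cyclic elements. So $\Hm^2(Z)\leq C\sum l(\partial Z_i)^2\leq CL^2$. For $C\geq(4\pi)\inv$, the equality in theorem~\ref{t:main} is therefore the case $l_0=\infty$, $A=CL^2$ of theorem~\ref{t:local}.

If $\cD(L,C)$ contains a disc $N$, apply lemma~\ref{l:bal} to it. As $\Hm^2(N)>0$, some $s_z$ is nonzero, balanced and $C$-isoperimetric. Lemma~\ref{l:norm} gives $C\geq(4\pi)\inv$. So for $C<(4\pi)\inv$ the class $\cD(L,C)$ is empty, whereas $\cE(L,C)$ contains the one-point space. This completes the proof of theorem~\ref{t:main}.

In theorem~\ref{t:wedge} we have $C\geq(4\pi)\inv$ by what was just shown. Apply theorem~\ref{t:neck} with $l_0=\infty$ and rescale $S$ by the factor $(L_1+L_2)/(L_1+L_2+\epsilon)$.
\end{proof}

\end{document}
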